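\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{que}{Question}[section]

\newcommand{\En}{\mathcal{E}}
\newcommand{\Tr}{\mathtt{Tr}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ro}{\mathbf{r}}

\title{On the resistance of the trace of branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benjamini and M\"uller that the trace of a transient branching random walk on a unimodular random graph is a.s.\ transient for the simple random walk. The proof consists of one orthogonal projection and one second moment computation. It works on every locally finite graph, and so also proves their conjecture for general graphs. It shows that the expected effective resistance of the trace is at most the resistance of the base graph plus that of the family tree.
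\end{abstract}

\section{Introduction}

In a branching random walk (BRW) on a graph $G$, each particle is replaced at each time step by a random number of children, and each child makes one step of the simple random walk (SRW). The edges crossed by the particles form a random subgraph of $G$, the trace. Without branching the trace is a.s.\ recurrent for the SRW, see \cite{BGL}. With branching the situation is different. Benjamini and M\"uller \cite[Theorem 3.1]{BM} proved that the trace of a transient BRW on a unimodular random graph is a.s.\ transient for the SRW, and they conjectured in \cite[Section 4.2]{BM} that the same holds on general graphs.

Their proof maps a flow of finite energy from the family tree into $G$. The difficulty is that many edges of the tree may land on the same edge of $G$. They deal with it by deleting the edges whose image is crossed too often. Unimodularity, H\"aggstr\"om's theorems on invariant percolation \cite{Hag} and Dekking's theorem on binary subtrees \cite{Dek} are then used to show that what remains of the tree is transient. Later, Hutchcroft \cite{Hut} proved that the trace on a unimodular transitive graph has infinitely many ends, and settled the conjecture of \cite{BM} that the SRW on the trace has positive speed. This gives another route to transience, again through unimodularity.

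In this note we keep the idea from \cite{BM} of mapping a flow into $G$, but we do not prune the tree and we never estimate how often an edge is crossed. The image flow is the sum of the electrical current in $G$ and a divergence-free part. The latter is a sum of martingale differences, one for each particle, so its expected energy is at most the energy of the flow on the tree. This gives a bound on the resistance of the trace, see Theorem \ref{thm:res}. Both the theorem and the conjecture of Benjamini and M\"uller follow, see Theorem \ref{thm:main}. The only result we quote for their proof is the classical resistance criterion for transience.

The tools are standard. Averaging flows over random paths and projecting along the space of stars are both explained in \cite[Chapter 2]{LP}. Removing a gradient from the steps of a reversible walk to obtain a martingale is the idea behind the corrector method, see \cite{KV}. To our knowledge, their application to the trace and the resulting inequality are new.

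\section{Preliminaries}

\subsection{Branching random walks}

Throughout, the base graph $G$ is infinite, connected and locally finite, with root $o$. We write $B_n$ for the ball of radius $n$ around $o$.

Let $\T$ be an infinite, locally finite tree with root $\ro$. For a vertex $v$ let $|v|$ be its generation and, if $v\neq\ro$, let $v^-$ be its parent. List the vertices of $\T$ generation by generation. The $\T$-indexed random walk $S=(S_v)_{v\in\T}$ of \cite{BP} is defined as follows: $S_\ro=o$ and, given the positions of all vertices listed before $v$, the position $S_v$ is a uniformly chosen neighbour of $S_{v^-}$. Along any fixed ray from $\ro$ the positions form a SRW on $G$. The trace $\Tr$ is the subgraph of $G$ formed by the edges $\{S_{v^-},S_v\}$, $v\neq\ro$. It is connected and a.s.\ infinite.

The BRW is the case where the family tree $\T$ is a Galton--Watson tree. As in \cite{BM}, its offspring distribution $(p_k)$ satisfies $p_0=0$ and $p_1<1$. The BRW is transient if a.s.\ it visits $o$ only finitely often. If the rooted base graph is random, for instance a unimodular random graph, we first sample it and then run the BRW on it. No property of unimodularity will be needed.

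\subsection{Flows and resistances}

A flow is an antisymmetric real function on the oriented edges of $G$. Put
\[
\langle f,g\rangle=\frac12\sum_{(x,y):\,x\sim y}f(x,y)g(x,y),
\]
so that $\|f\|^2$ is the energy of $f$. For $x\sim y$ let $\chi^{xy}$ be the flow equal to $1$ on $(x,y)$, to $-1$ on $(y,x)$, and to $0$ elsewhere. It has norm $1$. The star at $x$ is
\[
\sigma_x=\sum_{y\sim x}\chi^{xy},
\]
and $\langle f,\sigma_x\rangle=\sum_{y\sim x}f(x,y)$ is the net amount of $f$ leaving $x$.

Let $K$ be a finite set of vertices containing $o$, and let $\mathcal H_K$ be the finite-dimensional space of flows supported on the edges that meet $K$. We call $f\in\mathcal H_K$ a \emph{unit flow out of $K$} if
\begin{equation}\label{eq:unit}
\langle f,\sigma_x\rangle=\1_{\{x=o\}}\qquad\text{for all }x\in K.
\end{equation}
For example, the sum of the flows $\chi^{xy}$ over the steps $(x,y)$ of a path from $o$, stopped when it first leaves $K$, satisfies \eqref{eq:unit} by telescoping.

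For an infinite connected subgraph $H\subseteq G$ containing $o$, let $R_K(H)$ be the least energy of a unit flow out of $K$ supported on $H$. By Thomson's principle this is the effective resistance in $H$ between $o$ and the complement of $K$.

\subsection{Basic results}

We use the following classical criterion, see \cite{TL} and \cite[Chapter 2]{LP}.

\begin{thm}\label{thm:crit}
As $n\to\infty$, $R_{B_n}(H)$ increases to a limit $R(H)\in(0,\infty]$, the effective resistance from $o$ to infinity in $H$. The SRW on $H$ is transient if and only if $R(H)<\infty$.
\end{thm}

Let $Q$ be the orthogonal projection of $\mathcal H_K$ onto
\[
Z=\{f\in\mathcal H_K:\ \langle f,\sigma_x\rangle=0\text{ for all }x\in K\}.
\]

\begin{lem}\label{lem:pyth}
We have $Q\sigma_x=0$ for all $x\in K$, and every unit flow $f$ out of $K$ satisfies
\[
\|f\|^2=R_K(G)+\|Qf\|^2 .
\]
\end{lem}

\begin{proof}
The stars at vertices of $K$ are orthogonal to $Z$ by definition. The unit flows out of $K$ form the affine space $f+Z$. Its element of least norm is $f-Qf$, so $\|f-Qf\|^2=R_K(G)$. Now apply Pythagoras' theorem.
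\end{proof}

\section{Properties of the trace}

By a \emph{unit flow on $\T$} we mean a function $\theta\geq0$ on the vertices of $\T$ such that $\theta(\ro)=1$ and $\theta(v)=\sum_{w:\,w^-=v}\theta(w)$ for all $v$. Its energy is $\En(\theta)=\sum_{v\neq\ro}\theta(v)^2$. We first treat a deterministic family tree.

\begin{thm}\label{thm:res}
For every unit flow $\theta$ on $\T$, the trace of the $\T$-indexed random walk on $G$ satisfies
\[
\E\,R(\Tr)\leq R(G)+\En(\theta).
\]
\end{thm}

\begin{proof}
We stop the particles when they leave a ball, map $\theta$ into $G$, and compute the energy of the image with Lemma \ref{lem:pyth}.

Let $K=B_n$. For $v\neq\ro$ put $\chi_v=\chi^{S_{v^-}S_v}$ if all strict ancestors of $v$ have their positions in $K$, and $\chi_v=0$ otherwise. Define
\[
F=\sum_{v\neq\ro}\theta(v)\chi_v .
\]

\emph{$F$ is a.s.\ a unit flow out of $K$ supported on $\Tr$.} Independently of $S$, choose a random ray $\xi$ from $\ro$ by moving from $v$ to its child $w$ with probability $\theta(w)/\theta(v)$. Then $\xi$ contains $v$ with probability $\theta(v)$. The positions along $\xi$ form a SRW, whose exit time $\tau$ from the finite set $K$ has finite mean. Hence
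\[
\E\sum_{v\neq\ro}\theta(v)\|\chi_v\|=\E\,\tau<\infty,
\]
so the series for $F$ converges absolutely a.s., and $F=\E[J\mid S]$ with $J=\sum_{v\in\xi\setminus\{\ro\}}\chi_v$. The flow $J$ is the sum of the steps of a path in $\Tr$ from $o$, stopped when it first leaves $K$. It therefore satisfies the linear equations \eqref{eq:unit}, and so does its average $F$.

\emph{The energy of $F$.} Condition on the positions of all vertices listed before $v$. Then either $\chi_v$ is identically $0$, or $x=S_{v^-}$ lies in $K$ and $\chi_v$ has conditional mean $\sigma_x/\deg(x)$. Since $Q\sigma_x=0$, in both cases $Q\chi_v$ has conditional mean $0$. Thus the vectors $Q\chi_v$ are martingale differences, and in particular $\E\langle Q\chi_u,Q\chi_v\rangle=0$ for $u\neq v$. Also $\|Q\chi_v\|\leq\|\chi_v\|\leq1$. Applying Fatou's lemma to the partial sums, we get
\[
\E\|QF\|^2\leq\sum_{v\neq\ro}\theta(v)^2\,\E\|Q\chi_v\|^2\leq\En(\theta).
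\]
By Lemma \ref{lem:pyth},
\[
\E\,R_K(\Tr)\leq\E\|F\|^2=R_K(G)+\E\|QF\|^2\leq R(G)+\En(\theta).
\]
Let $n\to\infty$ and use monotone convergence.
\end{proof}

We now deduce the theorem of Benjamini and M\"uller, together with its conjectured extension.

\begin{thm}\label{thm:main}
The trace of a transient BRW on any infinite, connected, locally finite graph is a.s.\ transient for the SRW. In particular, this holds on unimodular random graphs.
\end{thm}

\begin{proof}
If the base graph is random, condition on it. The positions along the ray of first-born children form a SRW on $G$. Since the BRW is transient, this walk a.s.\ visits $o$ only finitely often. Hence $R(G)<\infty$.

Let $\theta$ be the unit flow on the family tree that splits equally among the children of each vertex. If $v$ has $k$ children, their total contribution to the energy is $\theta(v)^2/k$. By induction, $\E\sum_{|v|=j}\theta(v)^2=q^j$, where $q=\sum_k p_k/k$. We have $q<1$ because $p_1<1$. Theorem \ref{thm:res}, applied conditionally on $\T$, gives
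\begin{equation}\label{eq:GW}
\E\,R(\Tr)\leq R(G)+\frac{q}{1-q}<\infty .
\end{equation}
So $R(\Tr)<\infty$ a.s., and Theorem \ref{thm:crit} completes the proof.
\end{proof}

\begin{rem}
Transience of the BRW was used only to see that $G$ is transient. Moreover, $R(\Tr)\geq R(G)$ because $\Tr\subseteq G$. So for every BRW, transient or not, the trace is a.s.\ transient if $G$ is transient, and recurrent if $G$ is recurrent.
\end{rem}

\begin{rem}
The bound \eqref{eq:GW} is asymptotically sharp. Take $p_2=1$, so that $q/(1-q)=1$, and let $G$ be the $d$-regular tree. As $d\to\infty$, both $R(G)$ and the spectral radius $\rho_d=2\sqrt{d-1}/d$ tend to $0$. Fix $n$. With probability tending to $1$, the first $n$ generations are mapped injectively into $G$. The probability that for some $v$ with $|v|=n$ a descendant of $v$ visits $S_{v^-}$ is at most $2^n\sum_{j\geq1}(2\rho_d)^j$, which tends to $0$. So with probability tending to $1$ the part of $\Tr$ inside $B_n$ is a binary tree of depth $n$, and then $R(\Tr)\geq1-2^{-n}$. Together with \eqref{eq:GW}, this shows that $\E\,R(\Tr)-R(G)\to1$.
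\end{rem}

\section{Discussion}

\subsection{General family trees}

Let $\T$ be any transient tree. The unit current flow from $\ro$ to infinity has energy $R(\T)$, and its value on $(v^-,v)$ is the expected net number of crossings of that edge by the SRW on $\T$, see \cite[Proposition 2.12]{LP}. On a tree the net number of crossings is $0$ or $1$, so the current is a unit flow in our sense. Theorem \ref{thm:res} then reads
\[
R(G)\leq\E\,R(\Tr)\leq R(G)+R(\T).
\]
Hence a walk on a transient graph, indexed by a transient tree, has an a.s.\ transient trace. This covers the unimodular Galton--Watson family trees of \cite{BM}. It also covers supercritical offspring distributions with $p_0>0$, since the family tree is then a.s.\ transient on the event of survival, see \cite{RL}.

For recurrent family trees both outcomes occur. If $\T$ is a ray, the trace is a.s.\ recurrent by \cite{BGL}. On the other hand, attach $N_n$ paths of length $2n+1$ to the $n$th vertex of a ray. The resulting tree is recurrent. If $N_n$ is large enough, the walks along these paths cross every edge inside $B_n$ with probability at least $1-1/n$, and then $\Tr=G$ a.s.

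\begin{que}
Which trees $\T$ have an a.s.\ recurrent trace on every base graph?
\end{que}

\subsection{General graphs}

Benjamini and M\"uller also showed that, on unimodular random graphs, the trace of a transient BRW has exponential volume growth, has critical percolation probability less than $1$, and is strongly recurrent for every BRW. We have not treated these results here. Theorem \ref{thm:main} suggests asking whether unimodularity can be dropped from them too, for instance in the following form.

\begin{que}
Does the trace of a transient BRW on any graph of bounded degree a.s.\ have critical percolation probability less than $1$?
\end{que}

\end{document}
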